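\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pd}{\mathcal{P}_d}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title[Polynomial images of Haar measures]{Dimension-free anticoncentration and
fractional smoothness of polynomials on classical compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We prove the Carbery--Wright inequality, with the optimal exponent $1/d$ and a
constant independent of the dimension, for polynomials of degree $d$ in any
number of independent Haar distributed unitary, special orthogonal or
symplectic matrices of size at least~$8$. We also give a dimension-free bound
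for their distribution densities in the Nikol'skii--Besov class of order $1/d$.
\end{abstract}

\section*{Introduction}

Polynomials in the entries of Haar distributed matrices are basic observables
in random matrix theory and in the theory of random quantum circuits. Traces of
words in random and deterministic matrices, amplitudes and expectation values
are all of this form. Their upper tails are controlled by concentration of
measure (see \cite{Me}). This paper deals with the opposite question of how much
mass their distributions can put on a short interval. For a polynomial $f$ of
degree $d$ and a log-concave measure $\mu$ in any dimension, the answer is the
Carbery--Wright inequality \cite{CW,NSV}
\begin{equation}\label{CW}
\mu\bigl(|f|\le\varepsilon\|f\|_2\bigr)\le Cd\,\varepsilon^{1/d}.
\end{equation}
Kosov \cite{Kos,Kos2} showed, moreover, that the density of $f$ has fractional
smoothness $1/d$. These results rest on convexity, and it has been open whether
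they hold for Haar measures. On $U(N)$, Fefferman, Ghosh and Zhan \cite{FGZ}
bounded the left side of \eqref{CW} by $O(N^3d)\,\varepsilon^{1/(2N^2d)}$ and
conjectured that the exponent can be made independent of $N$. Arunachalam, Huang
and Sinha \cite{AHS} confirmed this with the bound
$64N^2\varepsilon^{1/(24\pi d)}$, which holds even with $\|f\|_\infty$ in place
of $\|f\|_2$. Both bounds are void when $\varepsilon$ is fixed and $N$ is large.

Our first main result (Corollary \ref{c6.1}) is that \eqref{CW} holds exactly as
written, with an absolute constant $C$, for the Haar measure on every finite
product of groups $U(N)$, $SO(N)$, $Sp(N)$ with $N\ge8$. The exponent is
optimal, and the inequality is false on $U(1)$ and $U(2)$. With no restriction
on the sizes, we obtain a dimension-free bound with any exponent less than
$1/(2d)$, and this threshold is optimal too. A remark in \cite{FGZ}, repeated in
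\cite{AHS}, asserts that a factor polynomial in $N$ is unavoidable. This is so
for the uniform norm (take $f=U_{11}$), but our result shows that it is not so
for the $L^2$-norm.

The second main result (Corollary \ref{c6.2}) concerns the density $\varrho$ of
a real polynomial $f$ on the same groups. For $d\ge2$ we prove that
$$
s_f^{1/d}\int_\R|\varrho(t+h)-\varrho(t)|\,dt\le Cd\,|h|^{1/d}.
$$
Here $s_f^2$ is the mean conditional variance of $f$ given the determinants of
the matrices. It is the usual variance if every unitary factor has size greater
than $d$. As consequences we get a uniform bound for oscillatory matrix
integrals and an analogue of the Nourdin--Poly theorem \cite{NP}: for
polynomials of bounded degree in large Haar matrices, convergence in
distribution to a non-constant limit implies convergence in total variation
(Corollary \ref{c6.3}).

The strategy comes from \cite{Kos}. There, fractional smoothness is expressed by
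a Malliavin-type inequality that is linear in the measure. The inequality is
proved in dimension three by integration by parts and is carried to all
dimensions by the localization lemma. A compact group contains no segments, so
we replace convex localization by a decomposition of the Haar measure into
random affinely embedded three-dimensional spheres.

Section~1 collects notation and known facts. In Section~2 we prove the
Malliavin-type inequality on $S^3$. The difficulty is that a polynomial on a
sphere can vanish to order $2d$, and we show that such degeneration is confined
to one point. Section~3 gives a dimension-free small-ball estimate with a
non-optimal exponent, together with a comparison of norms. It uses the method of
Kane \cite{Kane} of comparing a polynomial with its successive derivatives.
The random spheres are constructed in Section~4, where we also prove a
Brascamp--Lieb inequality adapted to them. In Section~5 this inequality is used
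to show that a polynomial is rarely small on a whole sphere, which raises the
exponent to $1/d$ in a bounded number of steps. The main results are deduced in
Section~6.

\section{Preliminaries}

The letters $C,c$ denote positive absolute constants that may change from line
to line. By a \emph{classical group} we mean a product
$G=G_1\times\dots\times G_m$ in which each $G_i$ is $SO(N_i)$ with $N_i\ge2$,
$U(N_i)$, or the group $Sp(N_i)$ of unitary quaternionic $N_i\times N_i$
matrices. Its Haar probability measure is $\mu$. Replacing every $U(N_i)$ by
$SU(N_i)$ gives a subgroup $G'$ with Haar probability measure $\mu'$.

For $d\ge1$, let $\Pd(G)$ be the class of maps from $G$ to finite-dimensional
Euclidean spaces whose coordinates are polynomials of total degree at most $d$
in the real components of the matrix entries. It contains the complex
polynomials in $U$ and $\overline U$. A nonzero $F\in\Pd(G)$ is real analytic,
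so $\ln|F|\in L^2(\mu)$, and we put
$$
u_F=d^{-1}\ln|F|,\qquad \|F\|_0=\exp\int\ln|F|\,d\mu.
$$
We often use H\"older's inequality in the form of the convexity of
$\psi\mapsto\ln\int e^\psi$.

The Lie algebra $\mathfrak g$ of $G$ is given the invariant norm
$|X|^2=\sum_iN_i\|X_i\|_{\rm HS}^2$, and $G$ is given the corresponding geodesic
distance. Let $\partial_XF(x)=\frac{d}{dt}F(xe^{tX})|_{t=0}$, and let $\nabla F$
be the collection of these derivatives along an orthonormal basis. Then
$\nabla F\in\Pd(G)$ and $|\partial_X^jF|\le|X|^j|\nabla^jF|$.

Let $D_j$ be the standard generators of a maximal torus, each of which rotates
one coordinate plane or multiplies one coordinate by a phase. They are
orthogonal, $|D_j|\ge1$, and every $X\in\mathfrak g$ is conjugate to some
$\sum\alpha_jD_j$. The entries of $\exp\sum\alpha_jD_j$ are affine functions of
the variables $\cos\alpha_j$, $\sin\alpha_j$. If $g$ is Haar distributed and
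$X,Y$ belong to a simple or one-dimensional ideal $\mathfrak a$, then Schur's
lemma gives
\begin{equation}\label{schur}
\E(X,\Ad_gY)^2=|X|^2|Y|^2/\dim\mathfrak a.
\end{equation}

We need the following standard facts (see \cite{BE,BG}). A polynomial of degree
at most $d$ in at most three variables that is bounded by $1$ on the real unit
ball has coefficients bounded by $C^d$. A form of degree at most $d$ on $\R^3$
is, in absolute value, at least $c^d$ times its maximum on $S^2$ on a set of
half the measure of $S^2$. A real trigonometric polynomial $T$ of degree at most
$d$ satisfies Bernstein's inequality $\max|T'|\le d\max|T|$ and Remez's
inequality $\max|T|\le C^d\max_I|T|$ for intervals $I$ of length $\pi$. Also,
\begin{equation}\label{weak}
\lambda\bigl(s\in[0,2\pi]\colon|T'(s)|>td\,|T(s)|\bigr)\le C/t,
\end{equation}
where $\lambda$ is Lebesgue measure. Indeed,
$T'/T=\frac12\sum{\rm Re}\cot\frac{s-z_j}{2}$, where $z_j$ are the zeros of $T$.
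This is the conjugate function of a measure of mass at most $Cd$, so
Kolmogorov's weak type inequality applies.

\begin{theorem}[see {\cite[Chapter 5]{Me}}]\label{t1.1}
The measures $\mu$ and $\mu'$ satisfy the logarithmic Sobolev inequality with an
absolute constant. Hence they satisfy the Poincar\'e inequality with an absolute
constant, and $\mu(A)\mu(B)\le C\exp(-c\,{\rm dist}(A,B)^2)$ for all Borel sets
$A,B$.
\end{theorem}

The next statement is Graham's theorem on Duistermaat--Heckman measures of
compact K\"ahler manifolds, applied to the adjoint orbit of $Y$.

\begin{theorem}[see \cite{Gr}]\label{t1.2}
For $X,Y\in\mathfrak g$ and a Haar distributed $g\in G$, the random variable
$\xi=(X,\Ad_gY)$ is constant or has a log-concave density. In particular,
$\E\xi^4\le C(\E\xi^2)^2$ and $\E|\xi|^{-3/4}\le C(\E\xi^2)^{-3/8}$.
\end{theorem}

For $\varphi\in C_b^\infty(\R)$ we write
$$
[\varphi]_d=\|\varphi\|_\infty^{1/d}\|\varphi'\|_\infty^{1-1/d}.
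$$
The total variation norm of a measure on $\R$ is the supremum of its integrals
over $\|\varphi\|_\infty\le1$. The Fortet--Mourier norm is defined by adding the
condition $\|\varphi'\|_\infty\le1$. The shift of $\nu$ by $h$ is denoted by
$\nu_h$.

\begin{theorem}[see \cite{BKZ} and {\cite[Section 2]{Kos}}]\label{t1.3}
Let $d\ge2$, and let $\nu$ be a probability measure on $\R$ such that
$\int\varphi'd\nu\le A[\varphi]_d$ for all $\varphi\in C_b^\infty(\R)$. Then
$\|\nu_h-\nu\|_{\rm TV}\le2A|h|^{1/d}$, and $\nu(B)\le A\lambda(B)^{1/d}$ for
all Borel sets $B$. If $\tilde\nu$ satisfies the same condition, then
$\|\nu-\tilde\nu\|_{\rm TV}\le C(1+A)\|\nu-\tilde\nu\|_{\rm FM}^{1/(1+d)}$.
\end{theorem}

\section{Fractional smoothness on the three-dimensional sphere}

Let $\Sigma(y)=(2y,|y|^2-1)/(1+|y|^2)$ be the inverse stereographic projection
from $\R^3$ to $S^3$. Let $Q_0=[0,\delta]^3$, where $\delta$ is a small absolute
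constant, and let $\lambda_S$ be the image under $\Sigma$ of the uniform
probability measure on $Q_0$. Throughout this section $p$ is a real polynomial
of degree at most $d$ on $\R^4$ with
$\Omega=\max_{S^3}p-\min_{S^3}p>0$. We put $h=p\circ\Sigma$ and
$$
w_\rho(y)=\max_{1\le k\le d}\,\max_{|e|=1}\frac{\rho^k|\partial_e^kh(y)|}{k!}.
$$

\begin{lemma}\label{l2.1}
There is an absolute constant $c_0>0$ such that, for all $y_1,y_2\in Q_0$ with
$\rho=|y_1-y_2|>0$,
$$
W:=\max\{w_\rho(y_1),w_\rho(y_2)\}\ge(c_0\rho)^{2d}\Omega.
$$
\end{lemma}
\begin{proof}
Remez's inequality on the great circles through $\Sigma(y_1)$ gives a point
$\xi\in S^3$ with $|\xi-\Sigma(y_1)|\ge\sqrt2$ and
$|p(\xi)-h(y_1)|\ge c^d\Omega$. The circle through
$\Sigma(y_1),\Sigma(y_2),\xi$ has radius at least $1/\sqrt2$. Let $\gamma(t)$ be
its parametrization by the central angle in which the first two points
correspond to $t=\pm\tau$, where $c\rho\le\tau\le C\rho$. Then $T=p\circ\gamma$
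is a trigonometric polynomial of degree at most $d$, and $\max|T'|\ge c^d\Omega$.

As $\delta$ is small, $\Sigma^{-1}\circ\gamma$ is holomorphic with bounded
derivative in the disc $|t|\le1/8$, and $\tau\le1/16$. The derivatives of $T$ of
orders $1,\dots,d$ at $\pm\tau$ do not change if $h$ is replaced by its Taylor
polynomial of degree $d$ at the corresponding point $y_i$, with the constant
term removed. This polynomial is bounded by $C^dW$ on the complex ball of radius
$C\rho$ about $y_i$. Cauchy's estimates therefore give
$$
\tau^k|T^{(k)}(\pm\tau)|/k!\le C^dW,\qquad1\le k\le d.
$$
Write $T'(t)=e^{-idt}q(e^{it})$ with $\deg q\le2d$, and let $q_\pm$ be the
Taylor polynomials of $q$ of degree $d-1$ at $e^{\pm i\tau}$. The same argument,
applied to $q(z)=z^dT'(-i\ln z)$, shows that $|q_\pm|\le C^dW/\tau$ on the
circles $\Gamma_\pm=\{|\zeta-e^{\pm i\tau}|=\sin\tau\}$.

Let $b(z)=(z^2-2z\cos\tau+1)^d$ and write $q=ab+r$, where $a$ is a number and
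$\deg r<2d$. By Hermite's interpolation formula,
$$
r(z)=\sum_\pm\frac1{2\pi i}\oint_{\Gamma_\pm}
\frac{b(\zeta)-b(z)}{\zeta-z}\,\frac{q_\pm(\zeta)}{b(\zeta)}\,d\zeta.
$$
Since $|b|\ge(\sin\tau)^{2d}$ on $\Gamma_\pm$, we get $|r|\le C^d\tau^{-2d}W$ on
the unit circle. The coefficient of $z^d$ in $q$ is zero because $T'$ has zero
mean. The coefficient of $z^d$ in $b$ is at least $(2\cos\tau)^d\ge1$ in
absolute value. Hence $|a|\le C^d\tau^{-2d}W$, and so
$\max|T'|\le C^d\tau^{-2d}W$. Comparison with the lower bound for $\max|T'|$
finishes the proof.
\end{proof}

\begin{lemma}\label{l2.2}
If $Q\subset Q_0$ is a dyadic subcube of side $\rho$ and $w_\rho\ge A>0$ on $Q$,
then $\int_Q\varphi'(h)\,dy\le C\rho^3A^{-1/d}[\varphi]_d$.
\end{lemma}
\begin{proof}
Rescale $Q$ to $[0,1]^3$, divide $h$ by $A$, and replace $\varphi(t)$ by
$\varphi(At)/A$. We may then assume that $\rho=A=1$ and $h=P/q^d$, where
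$\deg P\le2d$ and $q\ge1$ is a quadratic polynomial with bounded coefficients.

Let $d\ge2$. We claim that the set $B=\{y\in Q\colon|\nabla h|\le t^{d-1}\}$ has
volume at most $Ct$. For every $y\in Q$, at least half of the directions
$e\in S^2$ satisfy
$$
\max_{1\le k\le d}|\partial_e^kh(y)|/k!\ge c^d.
$$
By Fubini's theorem there is one direction $e$ for which this holds on a set
$B'\subset B$ of at least half the volume. On a line parallel to $e$ we have
$h'(s)=R(s)/q(s)^{d+1}$, where the polynomial $R$ has at most $3d$ zeros $z_j$.
At a point $s$ of $B'$ we have $|R(s)|\le C^dt^{d-1}$. We also have
$\max_{k<d}|R^{(k)}(s)|/k!\ge c^d$, since the Taylor coefficients of $q^{-d-1}$
of order at most $d$ are bounded by $C^d$. Thus, if $r\le1$ and $R(s)\ne0$,
$$
c^dr^{d-1}\le\sum_k\frac{|R^{(k)}(s)|r^k}{k!}
\le|R(s)|\prod_j\Bigl(1+\frac r{|s-z_j|}\Bigr)
\le C^dt^{d-1}\prod_j\max\Bigl\{1,\frac r{|s-z_j|}\Bigr\}.
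$$
Take $r=C_1t$ with a large absolute constant $C_1$; if $C_1t>1$, the claim is
trivial. Since $d-1\ge d/2$, we get $\sum_j\ln^+(r/|s-z_j|)\ge d$. Each summand
has integral at most $2r$ over the line. So the line meets $B'$ in a set of
length at most $6r$, and the claim follows.

For $\eta>0$ and $a=1,2,3$, let $B_a$ be the set of points of $Q$ at which $a$
is the first index with $|\partial_ah|>\eta$. A line parallel to the $a$-th axis
meets $B_a$ in at most $Cd$ intervals on which $\partial_ah$ is monotone and of
constant sign, because the functions involved are rational of degree at most
$Cd$. On such an interval, integration by parts gives
$$
\Bigl|\int\varphi'(h)\,ds\Bigr|=\Bigl|\int\frac{(\varphi(h))'}{h'}\,ds\Bigr|
\le\frac{3\|\varphi\|_\infty}{\eta}.
$$
Outside the sets $B_a$ we have $|\nabla h|\le\sqrt3\,\eta$. Therefore
$$
\int_Q\varphi'(h)\,dy\le Cd\,\|\varphi\|_\infty\eta^{-1}
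+C\|\varphi'\|_\infty\eta^{1/(d-1)},
$$
and we choose $\eta=(d\|\varphi\|_\infty/\|\varphi'\|_\infty)^{1-1/d}$. If
$d=1$, then $|\nabla h|\ge1$ on $Q$, so the sets $B_a$ with $\eta=1/2$ cover $Q$
and only the first term is present.
\end{proof}

\begin{theorem}\label{t2.3}
For all $\varphi\in C_b^\infty(\R)$,
\begin{equation}\label{sph1}
\int\varphi'(p)\,d\lambda_S\le C\Omega^{-1/d}[\varphi]_d.
\end{equation}
If $F$ is a vector-valued polynomial of degree at most $d$, then
\begin{equation}\label{sph2}
\lambda_S(|F|\le t)\le C\bigl(t/\max_{S^3}|F|\bigr)^{1/d},\qquad t>0.
\end{equation}
\end{theorem}
\begin{proof}
Let $B_\rho=\{y\in Q_0\colon w_\rho(y)<(c_0\rho)^{2d}\Omega\}$. These sets
increase with $\rho$, since $\rho^{-2d}w_\rho$ decreases. Two points of $B_\rho$
at a distance $\rho'\ge\rho$ would both lie in $B_{\rho'}$, contrary to Lemma
\ref{l2.1}. Thus ${\rm diam}\,B_\rho\le\rho$. By compactness, some $y_0\in Q_0$
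belongs to the closure of every nonempty $B_\rho$.

Partition $Q_0\setminus\{y_0\}$ into the maximal dyadic subcubes whose distance
from $y_0$ exceeds their side. There are at most $C$ cubes of each side $\rho$,
and they do not meet $B_\rho$. By Lemma \ref{l2.2}, each of them contributes at
most $C\rho^{3-2}\Omega^{-1/d}[\varphi]_d$. Summation over the dyadic values of
$\rho$ gives \eqref{sph1}.

To prove \eqref{sph2}, let $p$ be the component of $F$ along its largest value,
so that $|p|\le|F|$ and $\max p=\max|F|=:M$. We may assume that $t<M/2$. If
$\max p-\min p\le M/2$, the set in question is empty. Otherwise we apply
\eqref{sph1} to a function with $0\le\varphi'\le1$, $\varphi'=1$ on $[-t,t]$ and
$\|\varphi\|_\infty\le2t$.
\end{proof}

\section{Comparison of norms of polynomials on classical groups}

In this section $G$ is an arbitrary classical group and $F\in\Pd(G)$ is nonzero.
Put
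$$
M_r(x)=\max_{|X|\le r}|F(xe^X)|.
$$
The first lemma bounds the growth of $M_r$ in $r$. Its proof represents values
of a polynomial as averages, in the spirit of the Remez inequality on the
polytorus in \cite{SVZ}.

\begin{lemma}\label{l3.1}
Let $|X|\le r\le1$. If $\zeta$ is real, or complex with $|\zeta|\le1$, then
$$
|F(xe^{\zeta X})|\le C^d(1+|\zeta|)^{2d}M_r(x).
$$
For complex $\zeta$ the left side is understood by analytic continuation.
\end{lemma}
\begin{proof}
Let $X=\Ad_g\sum\alpha_jD_j$, so that $|\alpha_j|\le1$. We can write
$$
F\Bigl(x\exp\Ad_g\sum t_jD_j\Bigr)=Q(a,b),\qquad a_j=1-\cos t_j,\quad b_j=\sin t_j,
$$
where $Q$ is a polynomial of degree at most $d$. Using $b_j^2=2a_j-a_j^2$, we
make $Q$ affine in each $b_j$ without raising its degree. If
$a_j=1-\cos t_j$, $|t_j|\le|\alpha_j|$ and $|b_j|\le|\sin t_j|$ for all $j$, then
$Q(a,b)$ is a convex combination of the values corresponding to the angles
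$\pm t_j$. Hence $|Q(a,b)|\le M_r(x)$. The set of such $(a,b)$ contains the box
$z_0+B$, where $z_0$ has coordinates $(\alpha_j^2/4,0)$ and
$$
B=\{|a_j|\le\alpha_j^2/12,\ |b_j|\le|\alpha_j|/3\ \text{for all }j\}.
$$
Since $|1-\cos\zeta\alpha_j|\le|\zeta\alpha_j|^2$ and
$|\sin\zeta\alpha_j|\le2|\zeta\alpha_j|$, the point with coordinates
$(1-\cos\zeta\alpha_j,\sin\zeta\alpha_j)$ equals $z_0+\Lambda(y_1+iy_2)$, where
$y_1,y_2\in\frac12B$ and $\Lambda=24(1+|\zeta|)^2$. The polynomial
$Q(z_0+s_1y_1+s_2y_2)$ is bounded by $M_r(x)$ for $s_1,s_2\in[-1,1]$. Its
coefficients are thus bounded by $C^dM_r(x)$, and its value at
$(\Lambda,i\Lambda)$ is bounded by $(C\Lambda)^dM_r(x)$.
\end{proof}

The Gaussian prototype of the next lemma is due to Kane \cite{Kane}.

\begin{lemma}\label{l3.2}
For all $t>0$ one has $\mu(|\nabla F|>td\,|F|)\le C/t$.
\end{lemma}
\begin{proof}
If $G_i$ has rank $r_i$, let $J_i$ be the sum of $\lceil r_i/2\rceil$ of its
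generators $D_j$. The projection of $J_i$ onto every minimal ideal $\mathfrak a$
of $\mathfrak g_i$ has squared norm at least $cN_i^2\ge c\dim\mathfrak a$. This
is seen directly, including for the centre of $\mathfrak u(N)$ and the two
ideals of $\mathfrak{so}(4)$. Put
$J=\Ad_g(\epsilon_1J_1,\dots,\epsilon_mJ_m)$, where $g$ is Haar distributed and
$\epsilon_i$ are independent random signs. The variable $(X,J)$ is a sum of $m$
independent symmetric terms. By \eqref{schur} and Theorem \ref{t1.2},
$$
\E(X,J)^2\ge c|X|^2,\qquad\E(X,J)^4\le C\bigl(\E(X,J)^2\bigr)^2.
$$
Let $f=(F,\gamma)$, where $\gamma$ is an independent standard Gaussian vector.
For fixed $x$, the second moment of $\partial_Jf(x)$ is at least
$c|\nabla F(x)|^2$. By Minkowski's inequality, its fourth moment is at most $C$
times the square of the second. The Paley--Zygmund and Chebyshev inequalities
show that, with probability at least $c$, both
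$|\partial_Jf(x)|\ge c|\nabla F(x)|$ and $|f(x)|\le C|F(x)|$. Therefore
$$
\mu(|\nabla F|>td\,|F|)\le C\,\E\,\mu(|\partial_Jf|>ctd\,|f|).
$$
For fixed $J$ and $\gamma$, the function $s\mapsto f(xe^{sJ})$ is a
trigonometric polynomial of degree at most $d$, and $x\mapsto xe^{sJ}$ preserves
$\mu$. Averaging over $s$ and applying \eqref{weak}, we obtain the assertion.
\end{proof}

\begin{theorem}\label{t3.3}
For every $\beta\in(0,1/2)$ there is a constant $C(\beta)$ such that, for all
classical groups $G$, all $d$ and all nonzero $F\in\Pd(G)$,
\begin{equation}\label{crude}
\int\exp\Bigl(\beta\Bigl|u_F-\int u_F\,d\mu\Bigr|\Bigr)d\mu\le C(\beta).
\end{equation}
In addition,
\begin{equation}\label{norms}
\|F\|_2\le(Cd)^d\|F\|_0,\qquad
\|F\|_\infty\le C^d(1+{\rm diam}\,G)^{2d}\|F\|_0.
\end{equation}
\end{theorem}
\begin{proof}
Let $M=M_1$, and normalize $F$ so that $1$ is a median of $M$. If
${\rm dist}(x,y)\le R$, then Lemma \ref{l3.1} gives
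\begin{equation}\label{growth}
M(y)\le M_{R+1}(x)\le C^d(1+R)^{2d}M(x).
\end{equation}
By Theorem \ref{t1.1}, we get $\mu(|d^{-1}\ln M|>2\ln(Ct))\le Ce^{-ct^2}$ for
$t\ge1$. Consequently,
\begin{equation}\label{Mmom}
\int\exp(q\,|d^{-1}\ln M|)\,d\mu\le(Cq)^q,\qquad q\ge1.
\end{equation}

Choose $\eta\in(0,1]$ with $(2+\eta)\beta<1$ and put
$k=\lfloor(2+\eta)d\rfloor$. For $|X|\le1$, the function $F(xe^{\zeta X})$ is
bounded by $C^dM(x)$ on the unit disc. Its Taylor expansion shows that, for
$r\le1/2$,
$$
M_r\le\sum_{j\le k}\frac{|\nabla^jF|}{j!}+C^dr^{k+1}M.
$$
On the other hand, $M\le(C/r)^{2d}M_r$ by Lemma \ref{l3.1}. Since
$k+1\ge(2+\eta)d$, the remainder is absorbed when $r=r(\eta)$ is small. Using
$\sum_jd^j/j!=e^d$, we obtain
$$
|F|\le M\le C(\eta)^d\max_{j\le k}d^{-j}|\nabla^jF|
\le C(\eta)^d|F|\prod_{j=1}^kZ_j
$$
almost everywhere, where $Z_j=\max\{1,|\nabla^jF|/(d|\nabla^{j-1}F|)\}$, and
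$Z_j=1$ if $\nabla^{j-1}F\equiv0$. Thus
$$
|u_F|\le|d^{-1}\ln M|+\ln C(\eta)+\frac{2+\eta}{k}\sum_{j=1}^k\ln Z_j.
$$
By Lemma \ref{l3.2}, $\int Z_j^a\,d\mu\le C/(1-a)$ for $0<a<1$. H\"older's
inequality and \eqref{Mmom} now give $\int e^{\beta|u_F|}d\mu\le C(\beta)$. In
particular $|\int u_F\,d\mu|\le C$, which yields \eqref{crude} and
$\|F\|_0\ge c^d$. The two bounds in \eqref{norms} follow from \eqref{Mmom} with
$q=2d$ and from \eqref{growth}, respectively.
\end{proof}

\section{Localization of the Haar measure to random spheres}

In this section and the next we assume that $N_i\ge8$ for all $i$. Then the Lie
algebras $\mathfrak g_i'$ of the factors of $G'$ are simple, and
$\dim\mathfrak g_i'\le3N_i^2$. Let $n_i=\lfloor N_i/8\rfloor\ge N_i/16$ and
$H=\prod_iU(n_i)$. We use the standard embeddings
$$
U(4n_i)\subset SO(8n_i)\subset SO(N_i)\subset G_i',
$$
which are affine in the entries, and we identify $\mathbb C^{4n_i}$ with
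$\mathbb C^{n_i}\otimes\mathbb C^4$.

Fix anticommuting Hermitian unitary $4\times4$ matrices
$\gamma_1,\dots,\gamma_4$. For $s\in S^3$, the matrices
$P(s)=\frac12(I+\sum s_a\gamma_a)$ and $P(-s)$ are complementary orthogonal
projections. Let $e=(1,0,0,0)$. For $V\in H$ define elements of $G'$, factor by
factor, by
$$
\Phi_V(s)=V\otimes P(s)+I\otimes P(-s),\qquad
k_V=\overline V\otimes P(e)+V\otimes P(-e).
$$
The map $V\mapsto k_V$ is an isomorphism of $H$ onto a subgroup $K\subset G'$.
Let $\omega=(g,V)$ be Haar distributed in the classical group $G\times H$, and
let $\E$ denote the expectation in $\omega$. Put
$$
\Psi_\omega(s)=g\,\Phi_V(e)^{-1}\Phi_V(s)\,g^{-1},\qquad R_\omega=gk_Vg^{-1}.
$$
We record four properties of this construction.

\begin{enumerate}
\item The map $\Psi_\omega\colon S^3\to G'$ is affine, and $\Psi_\omega(e)=I$.
So $F(x\Psi_\omega(s))$ has degree at most $d$ in $s$ when $F\in\Pd(G)$.
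\item The function $F(xR_\omega)$ has degree at most $d$ in $V$ and at most $3d$
in $\omega$.
\item The elements $\Psi_\omega(-e)$ and $R_\omega$ have the same distribution.
Indeed, $\Phi_V(e)^{-1}\Phi_V(-e)=V^{-1}\otimes P(e)+V\otimes P(-e)$, and
$V^{-1}$ is conjugate to $\overline V$ in $H$.
\item By the invariance of $\mu$, and likewise for $\mu'$,
\begin{equation}\label{loc}
\int\psi\,d\mu=\E\iint\psi(x\Psi_\omega(s))\,\lambda_S(ds)\,\mu(dx).
\end{equation}
\end{enumerate}

Identity \eqref{loc} is our substitute for the localization lemma. To use it we
need to know that $xR_\omega$ is substantially independent of $x$. Let
$$
\Pi_g\psi(x)=\E_V\psi(xR_{g,V}),\qquad T\psi=\E\,\Pi_g\psi,\qquad
L(\psi)=\ln\int e^\psi d\mu'.
$$
Thus $\Pi_g$ is the averaging over the subgroup $gKg^{-1}$. The following lemma
is proved by the heat flow method of \cite{CLL,BCLM} and the duality argument of
\cite{CC}.

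\begin{lemma}\label{l4.1}
Let $\kappa=1/768$. If $\psi_g(x)$ is integrable on $G\times G'$ and
$\Pi_g\psi_g=\psi_g$, then
\begin{equation}\label{BL}
L\Bigl(\frac{\E\psi_g}{1-\kappa}\Bigr)\le\frac{\E L(\psi_g)}{1-\kappa}.
\end{equation}
In particular, for every integrable $\psi$,
\begin{equation}\label{BL2}
L\Bigl(\frac{T\psi}{1-\kappa}\Bigr)\le\frac{L(\psi)}{1-\kappa}.
\end{equation}
On the functions with zero mean in $L^2(\mu')$ one has $0\le T\le1-\kappa$.
\end{lemma}
\begin{proof}
Let $P_g$ be the orthogonal projection in $\mathfrak g'$ onto the complement of
the Lie algebra of $gKg^{-1}$. Since $n_i^2/\dim\mathfrak g_i'\ge\kappa$, formula
\eqref{schur} gives $\E|P_gX|^2\le(1-\kappa)|X|^2$.

Let $h$ be a smooth positive probability density on $G'$. The vector
$\nabla\Pi_gh(x)$ is the average of $\Ad_k\nabla h(xk)$ over $k\in gKg^{-1}$. It
lies in the range of $P_g$, and $P_g$ commutes with $\Ad_k$. By the
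Cauchy--Schwarz inequality,
$$
\frac{|\nabla\Pi_gh|^2}{\Pi_gh}\le\Pi_g\Bigl(\frac{|P_g\nabla h|^2}{h}\Bigr).
$$
So the Fisher information $I(h)=\int|\nabla h|^2h^{-1}d\mu'$ satisfies
$\E I(\Pi_gh)\le(1-\kappa)I(h)$. The heat semigroup commutes with $\Pi_g$, and
$\Ent h=\int h\ln h\,d\mu'$ is the integral of $I$ along this semigroup. Hence
\begin{equation}\label{ent}
\E\Ent(\Pi_gh)\le(1-\kappa)\Ent h.
\end{equation}
By approximation, this holds for all bounded densities. For such $h$,
$$
\int h\,\E\psi_g\,d\mu'=\E\int\psi_g\,\Pi_gh\,d\mu'
\le\E L(\psi_g)+(1-\kappa)\Ent h,
$$
where we used the formula $L(\psi)=\sup_h(\int\psi h\,d\mu'-\Ent h)$. The same
formula now gives \eqref{BL}. Since $L(\Pi_g\psi)\le L(\psi)$, we get
\eqref{BL2}. Finally, \eqref{ent} with $h=1+\varepsilon\psi$ and
$\varepsilon\to0$ gives
$(T\psi,\psi)=\E\|\Pi_g\psi\|_2^2\le(1-\kappa)\|\psi\|_2^2$.
\end{proof}

Our spheres lie in cosets of $G'$, so the determinants of the unitary factors
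have to be treated separately. Let $\Pi'\psi(x)=\int\psi(xy)\,\mu'(dy)$.

\begin{lemma}\label{l4.2}
For every nonzero $F\in\Pd(G)$,
$$
\int\exp(-\Pi'u_F)\,d\mu\le C\exp\Bigl(-\int u_F\,d\mu\Bigr).
$$
\end{lemma}
\begin{proof}
We may assume that there is a unitary factor. Let $Z$ be the torus of elements
that equal $z_iI$ in the unitary factors and $I$ in the others. Then $G=ZG'$.
The group $\Gamma=Z\cap G'$ is given by the equations $z_i^{N_i}=1$; let $n\ge8$
be its order. For $y\in G'$, the function
$$
q_y(z)=\prod_{\gamma\in\Gamma}|F(\gamma zy)|^2
$$
is a $\Gamma$-invariant trigonometric polynomial on $Z$ of total degree at most
$2dn$, and it is nonzero for almost all $y$. So it has degree at most
$D=\lfloor dn/4\rfloor$ in the variables $z_i^{N_i}$, which are independent and
uniform on the circle. Put $\psi_y=(2dn)^{-1}\ln q_y$. Theorem \ref{t3.3} on the
torus, with degree $D$ and $\beta=D/(2dn)\le1/8$, gives
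$$
\ln\int_Ze^{-\psi_y}dz\le C-\int_Z\psi_y\,dz.
$$
Since $\Pi'u_F(z)=\int\psi_y(z)\,\mu'(dy)$, it remains to average over $y$ and
use H\"older's inequality.
\end{proof}

\section{Small-ball estimates and the fractional smoothness condition}

Put $\theta=1/27$ and $\beta_*=1-\kappa\theta$. Theorem \ref{t3.3} with degree
$3d$ and $\beta=1/3$ shows that every nonzero
$A\in\mathcal P_{3d}(G\times H)$ satisfies
\begin{equation}\label{fresh}
\E|A|^{-a/d}\le C\exp\Bigl(-\frac ad\,\E\ln|A|\Bigr),\qquad0\le a\le3\theta.
\end{equation}
Since $(1-\theta)+\theta(1-\kappa)=\beta_*$, H\"older's inequality also gives,
for any functions $u,v$ on $G'$ and any $\beta>0$,
\begin{equation}\label{hold}
L\Bigl(-\frac\beta{\beta_*}\bigl((1-\theta)u+\theta v\bigr)\Bigr)
\le\max\Bigl\{L(-\beta u),\,L\Bigl(-\frac{\beta v}{1-\kappa}\Bigr)\Bigr\}.
\end{equation}

\begin{lemma}\label{l5.1}
Let $F$ be a nonzero polynomial of degree at most $d$ on $G'$, and suppose that
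$u=u_F$ has zero mean with respect to $\mu'$. Then
$$
L(-\beta_*u)\le C,\qquad\mu'(|F|\le t)\le Ct^{1/d}\quad(t>0).
$$
\end{lemma}
\begin{proof}
We first show that $L(-\beta u)\le C$ for some absolute $\beta>0$. Apply Theorem
\ref{t3.3} on $H$ to $V\mapsto F(xR_{g,V})$ and integrate in $x$. This gives
$L(|u-\Pi_gu|/3)\le C$. By convexity the same bound holds for $\psi=u-Tu$. Since
$\psi$ has zero mean, $L(t\psi)\le Ct^2$ for $|t|\le1/6$. Put
$b=\sqrt{1-\kappa}$. Iterating \eqref{BL2}, we get
$$
L(tT^j\psi)\le Cb^{2j}t^2\qquad\text{for }|t|\le b^{-2j}/6.
$$
By the last assertion of Lemma \ref{l4.1}, $u=\sum_{j\ge0}T^j\psi$ in
$L^2(\mu')$. Let $a_j=(1-b)b^j$ and $\beta\le(1-b)/6$. Convexity and Fatou's
lemma give
$$
L(-\beta u)\le\sum_ja_jL(-\beta T^j\psi/a_j)\le C\beta^2\sum_jb^{2j}/a_j\le C.
$$

We now improve the exponent. Suppose that $L(-\beta u)\le C$ for some
$\beta\le\beta_*$, and put $p=\beta/\beta_*\le1$. Let
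$$
u^*(x,\omega)=\max_{s\in S^3}u(x\Psi_\omega(s))
\ge(1-\theta)u(x)+\theta u(x\Psi_\omega(-e)).
$$
By property (3) and by \eqref{fresh} for $A(\omega)=F(xR_\omega)$, for almost
all $x$ we have
$$
\E e^{-pu^*(x,\omega)}\le C\exp\bigl(-p(1-\theta)u(x)-p\theta\,Tu(x)\bigr).
$$
Inequality \eqref{hold} with $v=Tu$ and inequality \eqref{BL2} yield
\begin{equation}\label{gain}
\int\E e^{-pu^*}d\mu'\le C.
\end{equation}
If $p<1$, then \eqref{sph2} gives
$$
\int e^{-pu(x\Psi_\omega(s))}\lambda_S(ds)\le\frac{C}{1-p}\,e^{-pu^*(x,\omega)},
$$
so that $L(-pu)\le C$ by \eqref{loc}. Start from $\beta=\beta_*^j$, where $j$ is
an absolute constant so large that $\beta\le(1-b)/6$. After $j-1$ steps we reach
$L(-\beta_*u)\le C$. One more step gives \eqref{gain} with $p=1$. Then
\eqref{loc} and \eqref{sph2} give
$$
\mu'(|F|\le t)\le Ct^{1/d}\int\E e^{-u^*}d\mu'\le Ct^{1/d}.\qedhere
$$
\end{proof}

\begin{theorem}\label{t5.2}
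For every nonzero $F\in\Pd(G)$ and all $t>0$,
$$
\mu(|F|\le t)\le C\bigl(t/\|F\|_0\bigr)^{1/d}.
$$
\end{theorem}
\begin{proof}
For almost all $x$, Lemma \ref{l5.1} applies to a multiple of the polynomial
$y\mapsto F(xy)$. It gives
$\mu'(y\colon|F(xy)|\le t)\le Ct^{1/d}\exp(-\Pi'u_F(x))$. We integrate in $x$
and use Lemma \ref{l4.2}.
\end{proof}

For a real $f\in\Pd(G)$ put
$$
s_f=\|f-\Pi'f\|_2.
$$

\begin{theorem}\label{t5.3}
Let $d\ge2$. For every real $f\in\Pd(G)$ and every $\varphi\in C_b^\infty(\R)$,
$$
s_f^{1/d}\int\varphi'(f)\,d\mu\le Cd\,[\varphi]_d.
$$
\end{theorem}
\begin{proof}
We may assume that $s_f=1$. Let $\Omega(x,\omega)$ be the oscillation of
$f(x\Psi_\omega(s))$ over $s\in S^3$. By \eqref{loc} and \eqref{sph1}, it
suffices to prove that
\begin{equation}\label{goal}
\int\E\,\Omega^{-1/d}d\mu\le Cd.
\end{equation}
Let $\nabla'f$ be the projection of $\nabla f$ onto $\mathfrak g'$, and put
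$$
u=d^{-1}\ln|\nabla'f|,\qquad v(x)=d^{-1}\E\ln|f(x)-f(xR_\omega)|.
$$
If $\nabla'f(x)\ne0$, which is true almost everywhere, then the polynomial
$\omega\mapsto f(x)-f(xR_\omega)$ is nonzero, because the conjugates of the Lie
algebra of $K$ span $\mathfrak g'$. Hence all the logarithms below are
integrable.

\emph{Step 1: a pointwise bound.} Fix $x$ with $X=\nabla'f(x)\ne0$. The velocity
of the circle $\Psi_\omega(\cos t,\sin t,0,0)$ at $t=0$ is $\Ad_gY$, where
$$
Y=\tfrac12\Phi_V(e)^{-1}\bigl((V-I)\otimes\gamma_2\bigr),\qquad
|Y_i|^2=2N_i\|V_i-I\|_{\rm HS}^2.
$$
By Bernstein's inequality, $\xi=(X,\Ad_gY)$ satisfies $|\xi|\le d\,\Omega$. Let
$z_{ij}$ be the eigenvalues of $V_i$. By \eqref{schur},
$$
\E_g\xi^2\ge c\sum_i\frac{|X_i|^2}{n_i}\sum_{j=1}^{n_i}|z_{ij}-1|^2.
$$
The mean distribution of the eigenvalues of $V_i$ is uniform on the circle. So
Theorem \ref{t1.2} and Jensen's inequality give
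$$
\E|\xi|^{-3/4}\le C|X|^{-3/4}\sum_i\frac{|X_i|^2}{n_i|X|^2}
\sum_j\E|z_{ij}-1|^{-3/4}\le C|X|^{-3/4}.
$$
The difference $\Delta=f(x)-f(x\Psi_\omega(-e))$ satisfies $|\Delta|\le\Omega$
and is distributed as $f(x)-f(xR_\omega)$. Since $d\ge2$, we have
$3(1-\theta)/(2d)\le3/4$. H\"older's inequality and \eqref{fresh} now give
\begin{equation}\label{point}
\E\,\Omega^{-1/d}\le C\bigl(\E|\xi|^{-\frac{3(1-\theta)}{2d}}\bigr)^{2/3}
\bigl(\E|\Delta|^{-\frac{3\theta}{d}}\bigr)^{1/3}
\le Ce^{-(1-\theta)u(x)-\theta v(x)}.
\end{equation}

\emph{Step 2: integration over a coset.} Fix a coset of $G'$ on which $f$ is not
constant, and identify it with $G'$ by a left translation. With $V'$ an
independent copy of $V$, put
$$
v_g(x)=d^{-1}\E_{V,V'}\ln|f(xR_{g,V})-f(xR_{g,V'})|.
$$
Then $\Pi_gv_g=v_g$ and $\E\,\Pi'v_g=\Pi'v$. The function $v_g$ is an average of
functions of the form $u_F$. Hence Lemma \ref{l5.1} and convexity give
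$L(-\beta_*(v_g-\Pi'v_g))\le C$ for almost all $g$.

For fixed $x$ and $g$, let $\psi(V)=d^{-1}\ln|f(x)-f(xR_{g,V})|$. The triangle
inequality and Theorem \ref{t3.3} on $H$ show that
$$
v_g(x)\le\ln2+\E_{V,V'}\max\{\psi(V),\psi(V')\}\le\E_V\psi+C.
$$
Thus $v\ge\E v_g-C$, and \eqref{BL} yields
$$
L\Bigl(-\frac{\beta_*}{1-\kappa}(v-\Pi'v)\Bigr)\le C.
$$
We also have $L(-\beta_*(u-\Pi'u))\le C$ by Lemma \ref{l5.1}. By \eqref{hold}
with $\beta=\beta_*$, the integral of the right side of \eqref{point} over the
coset is at most $C\exp(-(1-\theta)\Pi'u-\theta\Pi'v)$.

\emph{Step 3: integration over the group.} The function $(1-\theta)u+\theta v$
is an average of functions $u_F$ with $F\in\Pd(G)$. Lemma \ref{l4.2} and
convexity therefore give
\begin{equation}\label{last}
\int\E\,\Omega^{-1/d}d\mu
\le C\exp\Bigl(-(1-\theta)\int u\,d\mu-\theta\int v\,d\mu\Bigr).
\end{equation}
The Poincar\'e inequality on the cosets gives $\|\nabla'f\|_2\ge c$. Hence
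$\int u\,d\mu\ge-\ln(Cd)$ by \eqref{norms}. Next, let
$A(\omega)=\|f-f(\cdot\,R_\omega)\|_2$ and $f_1=f-\Pi'f$. Then $A\le2$ and, by
Lemma \ref{l4.1},
$$
\E A^2=2-2(Tf_1,f_1)\ge2\kappa.
$$
So $A^2\ge\kappa$ with probability at least $\kappa/4$. The function $A$ is the
norm of a vector-valued polynomial of degree at most $3d$ in $\omega$, and
\eqref{crude} implies that $d^{-1}\E\ln A\ge-C$. Applying \eqref{norms} to
$f-f(\cdot\,R_\omega)$ for each $\omega$, we get $\int v\,d\mu\ge-\ln(Cd)$. Now
\eqref{last} gives \eqref{goal}.
\end{proof}

\section{Properties of polynomial images of Haar measures}

We now state the main results. The constants depend neither on the number of
factors of $G$ nor on their sizes.

\begin{corollary}\label{c6.1}
Let $G$ be a classical group, let $F\in\Pd(G)$ be nonzero, and let
$\varepsilon>0$. For every $\beta\in(0,1/2)$,
$$
\mu\bigl(|F|\le\varepsilon\|F\|_2\bigr)\le C(\beta)\bigl(d\,\varepsilon^{1/d}\bigr)^\beta.
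$$
If $N_i\ge8$ for all $i$, then
$$
\mu\bigl(|F|\le\varepsilon\|F\|_2\bigr)\le Cd\,\varepsilon^{1/d}.
$$
\end{corollary}
\begin{proof}
Use the first bound in \eqref{norms}, together with \eqref{crude} and Markov's
inequality in the first case, and with Theorem \ref{t5.2} in the second.
\end{proof}

\begin{remark}{\rm
The polynomial $({\rm Re}\,U_{11})^d$ shows that the exponent $1/d$ cannot be
increased on any of these groups. On $U(1)$, the polynomial
$(1-{\rm Re}\,U)^d$ shows that $\beta>1/2$ is impossible. On $U(2)$, the
function ${\rm Re}\,{\rm tr}\,U$ is a product of two independent variables with
positive densities at zero, so its small-ball probability is of order
$\varepsilon\ln(1/\varepsilon)$. Thus the second inequality needs some lower
bound on the sizes, although we do not claim that $8$ is the least one. Letting
$N\to\infty$ in the first example shows that the factor $d$ cannot be replaced
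by $o(\sqrt d)$; we do not determine its exact order. Finally, since
${\rm diam}\,U(N)\le\pi N$, Theorem \ref{t5.2} and \eqref{norms} give
$\mu(|F|\le\varepsilon\|F\|_\infty)\le CN^2\varepsilon^{1/d}$ on $U(N)$ for
$N\ge8$. This is the inequality of \cite{AHS} with the optimal exponent.}
\end{remark}

The quantity $s_f$ equals the standard deviation of $f$ whenever $\Pi'f$ is
constant. This is the case if there are no unitary factors, or if $f$ is
unchanged when the unitary matrices are multiplied by phases. It is also the
case if $N_i>d$ for all unitary factors. Indeed, in the notation of Lemma
\ref{l4.2}, the restriction of $\Pi'f$ to $Z$ is a $\Gamma$-invariant
trigonometric polynomial of degree at most $d$, and so it is constant.

\begin{corollary}\label{c6.2}
Let $N_i\ge8$ for all $i$, let $d\ge2$, and let $f\in\Pd(G)$ be real with
$s_f>0$. Then $\nu=\mu\circ f^{-1}$ has a density in the Nikol'skii--Besov class
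$B^{1/d}_{1,\infty}$. For all $h\in\R$, all $t\ne0$ and all Borel sets
$B\subset\R$,
$$
\|\nu_h-\nu\|_{\rm TV}\le Cd\Bigl(\frac{|h|}{s_f}\Bigr)^{1/d},\qquad
\nu(B)\le Cd\Bigl(\frac{\lambda(B)}{s_f}\Bigr)^{1/d},
$$
$$
\Bigl|\int e^{itf}d\mu\Bigr|\le\frac{Cd}{(s_f|t|)^{1/d}}.
$$
\end{corollary}
\begin{proof}
The first two bounds follow from Theorems \ref{t5.3} and \ref{t1.3}, and the
first of them is the membership in $B^{1/d}_{1,\infty}$. For the third, take
$\varphi(y)=t^{-1}\sin(ty+a)$ in Theorem \ref{t5.3} and maximize over $a$.
\end{proof}

The order $1/d$ is optimal here as well, again because of
$({\rm Re}\,U_{11})^d$. In the last corollary, different polynomials may be
defined on different groups.

\begin{corollary}\label{c6.3}
Let $d\ge2$, and let $\nu,\tilde\nu$ be the distributions of real polynomials
$f,\tilde f$ of degree at most $d$ on classical groups all of whose factors have
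size at least~$8$. If $s_f,s_{\tilde f}\ge a>0$, then
$$
\|\nu-\tilde\nu\|_{\rm TV}\le C(1+d\,a^{-1/d})\,\|\nu-\tilde\nu\|_{\rm FM}^{1/(1+d)}.
$$
In particular, let $f_n$ be real polynomials of degree at most $d$ on classical
groups all of whose factors have size greater than $\max\{7,d\}$. If $f_n$
converge in distribution to a non-constant limit, then their distributions
converge in total variation.
\end{corollary}
\begin{proof}
The inequality follows from Theorems \ref{t5.3} and \ref{t1.3}. In the second
assertion, $s_{f_n}$ is the standard deviation of $f_n$. It is bounded away from
zero for large $n$, since the limit is not constant. The distributions form a
Cauchy sequence in the Fortet--Mourier norm, and hence also in total variation.
\end{proof}

\end{document}
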